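\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of Finiteness for Stationary Configurations\\ of Five Planar Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the finiteness theorem of Yu and Zhu for five point vortices in the plane. There are at most 6 equilibria and at most 24 rigidly translating configurations. Unless the vorticities satisfy explicit relations, there are finitely many relative equilibria, and finitely many collapse configurations with a given parameter. The proof applies two summation identities to clusters of vortices, and it needs three limit diagrams and no computer algebra. It also reduces the two lists of exceptional relations from fourteen and seven to four each. The codimension 2 theorem and finiteness for vorticities of one sign follow.
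\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{planar $N$-vortex problem} of Helmholtz \cite{Helmholtz}, distinct points $z_1,\dots,z_N\in\C$ carry nonzero real vorticities $\Gamma_1,\dots,\Gamma_N$ and move according to
\[
\dot z_n=\mathbf{i}V_n,\qquad V_n=\sum_{j\ne n}\frac{\Gamma_j}{\overline z_n-\overline z_j}.
\]
A configuration whose shape is preserved by this motion is called \emph{stationary}. O'Neil \cite{ONeil87} divided such configurations into equilibria, rigidly translating configurations, relative equilibria and collapse configurations. The finiteness problem asks whether given vorticities admit only finitely many of them, up to translation, rotation and dilation.

For the first two classes, O'Neil obtained the generic bounds $(N-2)!$ and $(N-1)!$ \cite{ONeil87,ONeil06}. Generic finiteness of four-vortex relative equilibria is due to O'Neil \cite{ONeil07} and to Hampton and Moeckel \cite{HM}. Yu \cite{Yu} removed the genericity assumption by adapting the singular sequences of Albouy and Kaloshin \cite{AK}. With five vortices some restrictions are unavoidable. Roberts \cite{Roberts} found a continuum of relative equilibria, with vorticities $(2,2,2,2,-1)$, and Novikov and Sedov \cite{NS} found a continuum of collapse configurations.

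Yu and Zhu \cite{YZ} proved a finiteness theorem covering all four classes for $N=5$; the bound on equilibria was also obtained by Tsai \cite{Tsai}. For the last two classes, they construct 31 two-colored diagrams, using a Gr\"obner basis computation on the way. They then exclude nine of these and analyze the other 22. Recently Xue \cite{Xue} proved generic finiteness of relative equilibria for every $N$ by a short residue argument. His exceptional set is the union of all quadrics $\sum k_{ij}\Gamma_i\Gamma_j=0$ with integer coefficients $|k_{ij}|\le 2N^{2N}$, not all zero, so his theorem does not contain theirs.

The purpose of this paper is to give a short, self-contained proof of the main theorem of \cite{YZ}, in the following sharper form. For a set $J$ of indices, put $\Gamma_J=\sum_{j\in J}\Gamma_j$ and $L_J=\sum_{j<k;\,j,k\in J}\Gamma_j\Gamma_k$. We write $\Gamma_{12}$, $L_{345}$ and so on, and we drop the subscript when $J=\{1,\dots,5\}$. The parameter $\Lambda$ is introduced in Definition \ref{def:stationary}.

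\begin{theorem}\label{thm:main}
Let $\Gamma_1,\dots,\Gamma_5$ be nonzero real numbers.
\begin{enumerate}
\item The number of equilibria is at most $6$.
\item The number of rigidly translating configurations is at most $24$.
\item The number of relative equilibria is finite unless, for some numbering of the vortices, one of the following four systems holds:
\begin{equation}\label{eq:listRE}
\Gamma_1\Gamma_3=\Gamma_2\Gamma_4;\quad\ \Gamma_1(\Gamma_3+\Gamma_5)=\Gamma_2\Gamma_4;\quad\ \Gamma_{345}=0;\quad\ \Gamma_{12}=L_{1234}=0.
\end{equation}
\item For each $\Lambda$, the number of collapse configurations with parameter $\Lambda$ is finite unless $L=0$ and, for some numbering, one of the following four equations holds:
\begin{equation}\label{eq:listC}
\Gamma_1\Gamma_3=\Gamma_2\Gamma_4;\quad\ \Gamma_1(\Gamma_3+\Gamma_5)=\Gamma_2\Gamma_4;\quad\ L_{12}=L_{345};\quad\ L_{125}=L_{345}.
\end{equation}
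\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{YZ} is the same statement with 14 exceptional systems in part 3 and 7 in part 4, which are likewise read up to renumbering. The systems \eqref{eq:listRE} are numbers 12, 13, 11 and 9 of their first list. The equations \eqref{eq:listC}, together with $L=0$, are numbers 6, 7, 4 and 5 of their second list. Hence Theorem \ref{thm:main} implies their theorem.

With little additional work we also recover the other three theorems of \cite{YZ}. In Theorem \ref{thm:L}, their hypothesis that all $\Gamma_J\neq0$ is no longer needed.

\begin{theorem}\label{thm:codim}
The vorticities with infinitely many relative equilibria lie in an algebraic subset of $(\R^*)^5$ of codimension at least $2$. The vorticities with infinitely many collapse configurations for some fixed $\Lambda$ lie in an algebraic subset of $\{L=0\}$ of codimension at least $2$ in that hypersurface.
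\end{theorem}

\begin{theorem}\label{thm:L}
If $L_J\ne0$ for every $J$ with at least three elements, then the five-vortex problem has finitely many complex central configurations for each $\Lambda\in\C^*$.
\end{theorem}

\begin{theorem}\label{thm:sign}
Five vorticities of the same sign admit only finitely many stationary configurations.
\end{theorem}

As in \cite{HM,AK,Yu,YZ}, we follow a supposed continuum of complex solutions until it degenerates. As in \cite{Xue}, we do so on a compact Riemann surface. The simplification has three sources. First, Theorem \ref{thm:main} requires only those degenerations in which positions become unbounded, so collisions need not be classified. Second, it suffices to record the limits of the rescaled positions. These are five weighted points of $\C^2$, and they must form a rectangle, form a cross, or have all their weight on one axis. Third, a cluster with $\Gamma_J=0$ has $L_J<0$. This inequality replaces both the Gr\"obner basis computation and the case analysis for translating configurations.

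Section \ref{sec:notation} fixes the notation and proves the cluster identities. Section \ref{sec:ERT} treats equilibria and rigidly translating configurations. Section \ref{sec:rules} derives the rules obeyed by a degenerating family of central configurations, and Section \ref{sec:diagrams} applies them to the three limit diagrams. The theorems are proved in Section \ref{sec:proofs}.

\section{Basic notations}\label{sec:notation}

From now on $N=5$. For position variables we write $z_{jn}=z_n-z_j$.

\begin{definition}\label{def:stationary}
A configuration $z$ of five distinct points is an \emph{equilibrium} if all $V_n$ vanish, and is \emph{rigidly translating} if the $V_n$ have a common nonzero value. It is a \emph{central configuration} with parameter $\Lambda\in\C^*$ if $V_n=\Lambda(z_n-z_0)$ for some $z_0$ and all $n$. A central configuration is a \emph{relative equilibrium} if $\Lambda\in\R$, and a \emph{collapse configuration} otherwise. Configurations are counted modulo the maps $z_n\mapsto b(z_n+a)$ with $a\in\C$, $b\in\C^*$.
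\end{definition}

A nonempty set $J$ of indices is \emph{neutral} if $\Gamma_J=0$. Such a set has at least two elements. Since $\Gamma_J^2=2L_J+\sum_{j\in J}\Gamma_j^2$,
\begin{equation}\label{eq:neutral}
L_J<0\quad\text{for every neutral set }J.
\end{equation}
If $J$ omits just the index $k$, then $L=L_J+\Gamma_k\Gamma_J$. Together with \eqref{eq:neutral} this gives
\begin{equation}\label{eq:four}
L=0\ \Longrightarrow\ L_J\neq0\quad\text{whenever }|J|=4.
\end{equation}
Clearly $L_J\ne0$ when $|J|=2$.

Theorem \ref{thm:main} uses two standard facts from algebraic geometry.

\smallskip
\emph{Curves.} If a system of rational equations has infinitely many solutions, then the solution set contains an irreducible algebraic curve. The normalization of its projective closure is a compact connected Riemann surface $X$. The unknowns become meromorphic functions on $X$, not all constant, which satisfy the equations, and no denominator vanishes identically. Every nonconstant meromorphic function on $X$ has a zero and a pole.

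\smallskip
\emph{B\'ezout's inequality} \cite[Example 12.3.1]{Fulton}. A system of $m$ polynomial equations in $\C^m$, of degrees at most $d_1,\dots,d_m$, has at most $d_1\cdots d_m$ isolated solutions.

\smallskip
Fix a point $p\in X$; all limits are taken at $p$. For meromorphic functions, $f\prec g$ or $f=o(g)$ means $f/g\to0$, and $f\preceq g$ or $f=O(g)$ means that $f/g$ is bounded near $p$. For nonzero $f,g$, exactly one of $f\prec g$ and $g\preceq f$ holds.

\begin{definition}
Let $x_1,\dots,x_5$ be distinct meromorphic functions. An \emph{$x$-cluster with center $c$} is a set of the form $\{n:x_n-c\prec\rho\}$ or $\{n:x_n-c\preceq\rho\}$, where $c$ and $\rho\neq0$ are meromorphic.
\end{definition}

\begin{lemma}\label{lem:cluster}
Put $u_n=\sum_{j\ne n}\Gamma_j/x_{jn}$. Then $\sum_n\Gamma_nu_n=0$ and $\sum_n\Gamma_nu_nx_n=L$. For an $x$-cluster $J$ with center $c$,
\begin{gather}
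\sum_{n\in J}\Gamma_nu_n=\sum_{n\in J,\,j\notin J}\frac{\Gamma_n\Gamma_j}{x_{jn}}=\sum_{j\notin J}\frac{\Gamma_j\,(\Gamma_J+o(1))}{c-x_j},\label{eq:cl1}\\
\sum_{n\in J}\Gamma_nu_n(x_n-c)=L_J+\sum_{n\in J,\,j\notin J}\Gamma_n\Gamma_j\frac{x_n-c}{x_{jn}}=L_J+o(1).\label{eq:cl2}
\end{gather}
\end{lemma}

\begin{proof}
The two terms coming from a pair $\{j,n\}\subset J$ add up to $0$ in \eqref{eq:cl1} and to $\Gamma_j\Gamma_n$ in \eqref{eq:cl2}. This proves the first equality in each line for any set $J$, and hence the first two assertions. If $J$ is a cluster, $n\in J$ and $j\notin J$, then $x_n-c\prec x_j-c$. So $x_{jn}=(c-x_j)(1+o(1))$, which gives the remaining equalities.
\end{proof}

\section{Equilibria and rigidly translating configurations}\label{sec:ERT}

Consider the system
\begin{equation}\label{eq:ERT}
\sum_{j\ne n}\frac{\Gamma_j}{z_{jn}}=v,\qquad 1\le n\le5.
\end{equation}
Classes of equilibria correspond to its solutions with $v=0$, $z_1=0$, $z_2=1$. Classes of rigidly translating configurations correspond to its solutions with $v=1$, $z_1=0$. Multiplying by $\Gamma_nz_n^m$ and summing gives the polynomial equations
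\begin{equation}\label{eq:moments}
\sum_{j<k}\Gamma_j\Gamma_k\frac{z_k^m-z_j^m}{z_k-z_j}=v\sum_n\Gamma_nz_n^m,\qquad 0\le m\le4,
\end{equation}
which are a form of O'Neil's system \cite{ONeil06}. For distinct $z_n$ the Vandermonde matrix is invertible, so \eqref{eq:moments} is equivalent to \eqref{eq:ERT}. Distinctness is an open condition. Hence, if \eqref{eq:ERT} has finitely many normalized solutions, they are isolated among the normalized solutions of \eqref{eq:moments}.

\subsection{Equilibria}

\begin{proposition}\label{prop:E}
Equilibria exist only if $L=0$, and there are at most $6$ of them.
\end{proposition}

\begin{proof}
For $v=0$, the equation $m=0$ of \eqref{eq:moments} is trivial and the equation $m=1$ reads $L=0$. The other three have degrees at most $1,2,3$ in $z_3,z_4,z_5$. By B\'ezout's inequality it suffices to prove finiteness when $L=0$.

Following \cite{ONeil06,YZ}, we look for a pair of indices that lies in no proper subset $J$ with $L_J=0$. By \eqref{eq:four}, only triples matter. With $\gamma_j=1/\Gamma_j$, the equation $L_{jkl}=0$ reads $\gamma_j+\gamma_k+\gamma_l=0$. Suppose that every pair lies in such a triple, and let $|\gamma_5|$ be maximal. Then $|\gamma_j+\gamma_5|\le|\gamma_5|$ for $j\le4$, so $\gamma_1,\dots,\gamma_4$ all have the sign opposite to $\gamma_5$. A pair among them can therefore be completed only by $\gamma_5$. Thus $\gamma_j+\gamma_k=-\gamma_5$ for all $j<k\le4$. This gives $\Gamma_1=\dots=\Gamma_4=-2\Gamma_5$ and $L=16\Gamma_5^2\ne0$, a contradiction.

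So the required pair exists, and we number it $\{1,2\}$. If there were infinitely many solutions with $z_1=0$ and $z_2=1$, some $z_k$ would have a pole $p\in X$. At $p$, the cluster $J=\{n:z_n\preceq1\}$ is proper and contains $1$ and $2$. But \eqref{eq:cl2} with $u_n=0$ gives $L_J=0$, a contradiction.
\end{proof}

\subsection{Rigidly translating configurations}

\begin{proposition}\label{prop:RT}
Rigidly translating configurations exist only if $\Gamma=0$, and there are at most $24$ of them.
\end{proposition}

\begin{proof}
For $v=1$, the equation $m=0$ of \eqref{eq:moments} reads $\Gamma=0$. The other four have degrees $1,2,3,4$ in $z_2,\dots,z_5$. Again it suffices to prove finiteness.

Otherwise some $z_k$ has a pole $p\in X$, while $z_1=0$. At $p$, the equivalence relation $z_{jn}\preceq1$ has at least two classes, and each class is a cluster centered at any of its points. By \eqref{eq:cl1} with $u_n=1$, each class is neutral. As there are five vortices, there are exactly two classes, $J$ and $K$. Choose $a\in J$ and $b\in K$, and put $d=z_a-z_b$, so that $d\to\infty$. By \eqref{eq:cl2} and \eqref{eq:neutral},
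\[
M_J:=\sum_{n\in J}\Gamma_nz_{an}\to L_J\ne0,\qquad M_K:=\sum_{j\in K}\Gamma_jz_{bj}\to L_K\ne0.
\]
Expand the first equality of \eqref{eq:cl1} in powers of $1/d$. The terms in $d^{-1}$ and $d^{-2}$ vanish because $\Gamma_J=\Gamma_K=0$, and we get
\[
0=\Gamma_J=\sum_{n\in J,\,j\in K}\frac{\Gamma_n\Gamma_j}{d+z_{an}-z_{bj}}=-\frac{2M_JM_K}{d^3}+O(d^{-4}).
\]
Hence $L_JL_K=0$, a contradiction.
\end{proof}

\section{Singular points for central configurations and cluster rules}\label{sec:rules}

\subsection{Complex central configurations}

Translate a central configuration so that $z_0=0$, and put $w_n=\overline z_n$. Then
\begin{equation}\label{eq:cc}
\Lambda z_n=\sum_{j\ne n}\frac{\Gamma_j}{w_{jn}},\qquad \overline\Lambda w_n=\sum_{j\ne n}\frac{\Gamma_j}{z_{jn}},\qquad 1\le n\le5.
\end{equation}
As in \cite{Yu}, we now treat $z$ and $w$ as independent and put $r_{jk}^2=z_{jk}w_{jk}$.

\begin{definition}
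A \emph{complex central configuration} is a solution $(z,w)\in\C^{10}$ of \eqref{eq:cc}, taken modulo $(z,w)\mapsto(sz,s^{-1}w)$, $s\in\C^*$.
\end{definition}

Inequivalent central configurations give different complex ones. \emph{In the rest of this section and in Section \ref{sec:diagrams}, we fix $\Lambda\in\C^*$ and assume that there are infinitely many complex central configurations.} Each has one representative with $z_{12}=1$. These representatives yield a compact Riemann surface $X$ as in Section \ref{sec:notation}.

\subsection{Singular points}

Given $p\in X$, choose indices $\alpha,\beta$ with $z_n\preceq z_\alpha$ and $w_n\preceq w_\beta$ for all $n$. Set
\[
x_n=z_n/z_\alpha,\qquad y_n=w_n/w_\beta,\qquad \epsilon=1/(z_\alpha w_\beta).
\]
Then $(x_n,y_n)$ has a limit $P_n=(a_n,b_n)\in\C^2$, with $a_\alpha=b_\beta=1$, and
\begin{equation}\label{eq:scaled}
\Lambda x_n=\epsilon\sum_{j\ne n}\frac{\Gamma_j}{y_{jn}},\qquad \overline\Lambda y_n=\epsilon\sum_{j\ne n}\frac{\Gamma_j}{x_{jn}},\qquad r_{jk}^2=\frac{x_{jk}y_{jk}}{\epsilon}.
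\end{equation}

\begin{definition}
The point $p$ is \emph{singular} if $\epsilon\to0$.
\end{definition}

Every pole of a function $r_{jk}^2$, or of a function $z_jw_k=x_jy_k/\epsilon$, is singular.

\begin{lemma}\label{lem:exists}
The surface $X$ has a singular point in this sense.
\end{lemma}

\begin{proof}
Otherwise all $z_jw_k$ are constant. Then the functions $w_k=z_{12}w_k$ are constant. They are not all zero, so the $z_j$ are constant too, a contradiction.
\end{proof}

The normalization $z_{12}=1$ plays no further role. We may therefore renumber the vortices, and we may exchange $(x,\Lambda)$ with $(y,\overline\Lambda)$.

\subsection{The rules and the limit diagram}

A \emph{column} is a nonempty set $\{n:a_n=a\}$; it is an $x$-cluster with center $a$. A \emph{row} is a nonempty set $\{n:b_n=b\}$. We apply Lemma \ref{lem:cluster} to \eqref{eq:scaled}. Its first two assertions give
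\begin{equation}\label{eq:global}
\sum_n\Gamma_nx_n=\sum_n\Gamma_ny_n=0,\qquad \Lambda\sum_n\Gamma_nx_ny_n=\overline\Lambda\sum_n\Gamma_nx_ny_n=\epsilon L.
\end{equation}
In particular, $L=0$ if $\Lambda\notin\R$. Moreover, if all $a_n$ are equal, then they are nonzero and \eqref{eq:global} gives $\Gamma=0$. Thus, by \eqref{eq:neutral},
\begin{equation}\label{eq:onecolumn}
\text{if there is only one column, then }L<0.
\end{equation}
Next, \eqref{eq:cl1} and \eqref{eq:cl2} give two rules for every $x$-cluster $J$ with center $c$.

\medskip
\emph{Rule I.} $\displaystyle\ \overline\Lambda\sum_{n\in J}\Gamma_ny_n=\epsilon\sum_{j\notin J}\frac{\Gamma_j\,(\Gamma_J+o(1))}{c-x_j}$.

\medskip
\emph{Rule II.} $\displaystyle\ \overline\Lambda\sum_{n\in J}\Gamma_ny_n(x_n-c)=\epsilon\,(L_J+o(1))$.

\medskip
We record two consequences. Both have counterparts for two-colored diagrams in \cite{Yu}.

\medskip
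\emph{Rule III.} For each $j$, the set $K=\{n:x_{jn}\prec\epsilon\}$ has $L_K=0$. At a singular point, $K$ is a proper subset of $\{1,\dots,5\}$.

\medskip
\emph{Rule IV.} At a singular point, every column $J$ satisfies $\sum_{n\in J}\Gamma_ny_n\preceq\epsilon$, and so $\sum_{n\in J}\Gamma_nb_n=0$. If $J$ is neutral, then $\sum_{n\in J}\Gamma_ny_n\prec\epsilon$.

\medskip
Indeed, Rule II with $c=x_j$ gives $L_K=0$. At a singular point $K$ lies in one column, so it is proper by \eqref{eq:onecolumn}. Rule IV is Rule I with $c=a$. All four rules remain true after exchanging $x$ with $y$, $\Lambda$ with $\overline\Lambda$, and columns with rows.

\begin{definition}
At a singular point, the \emph{limit diagram} consists of the points $P_1,\dots,P_5$. The \emph{weight} of a point $P\in\C^2$ is the sum of the $\Gamma_n$ with $P_n=P$. A \emph{site} is a point of nonzero weight.
\end{definition}

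By Rule IV, a site $(a,b)$ with $b\ne0$ is accompanied by a site $(a,b')$ with $b'\ne0,b$. Likewise, a site $(a,b)$ with $a\ne0$ is accompanied by a site $(a',b)$ with $a'\ne0,a$. We call these its \emph{partners}.

\section{The three limit diagrams and the vorticity constraints}\label{sec:diagrams}

\begin{proposition}\label{prop:diagrams}
At each singular point, after renumbering, one line of the following table applies. The vorticities satisfy the stated constraint, and $r_{jk}^2\preceq1$ for the pairs $jk$ listed.
\begin{center}\upshape
\begin{tabular}{llll}
\toprule
Diagram & $\Lambda\in\R$ & $\Lambda\notin\R$ (so $L=0$) & Bounded pairs\\
\midrule
Rectangle (a) & $\Gamma_1\Gamma_3=\Gamma_2\Gamma_4$ & $\Gamma_1\Gamma_3=\Gamma_2\Gamma_4$ & $12,\,23,\,34,\,14$\\
Rectangle (b) & $\Gamma_1(\Gamma_3+\Gamma_5)=\Gamma_2\Gamma_4$ & $\Gamma_1(\Gamma_3+\Gamma_5)=\Gamma_2\Gamma_4$ & $12,\,14$\\
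Cross (a) & $\Gamma_{345}=0$ & $L_{12}=L_{345}$ & $12$\\
Cross (b) & impossible & $L_{125}=L_{345}$ & $12,\,34$\\
Axis & $\Gamma_{12}=L_{1234}=0$ & impossible & \\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

The bounded pairs are needed only for Theorem \ref{thm:codim}. The proof occupies the next three subsections, whose hypotheses exhaust all possibilities.

\subsection{The rectangle}

\emph{Suppose that some site lies on neither coordinate axis.} The partners of such a site also lie off the axes. So a vertical or horizontal line that contains one of these sites contains at least two. There are at most five sites, so those off the axes occupy exactly two vertical and two horizontal lines, and they fill the four intersection points. Number the vortices so that
\[
P_1=(a,b),\qquad P_2=(a,b'),\qquad P_3=(a',b'),\qquad P_4=(a',b).
\]
If $P_5$ is not a corner, then it is the only site on the axes. It then has no partner, so $P_5=(0,0)$. This is case (a). Otherwise we may assume $P_5=P_3$, which is case (b).

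Let $m_1,\dots,m_4$ be the weights of the corners. Rule IV gives $m_1b+m_2b'=0$ and $m_4b+m_3b'=0$. Hence $m_1m_3=m_2m_4$, which is the stated constraint in both cases.

Each listed pair is an entire column or row. For the column $\{1,2\}$, Rule II with $c=x_1$ gives $y_2x_{12}\preceq\epsilon$. As $b_2\ne0$, we get $x_{12}\preceq\epsilon$ and $r_{12}^2\preceq1$. The other pairs are symmetric to this one.

\subsection{The cross}

\emph{Suppose that all sites lie on the axes, but not all on the same axis.} Then each axis contains a site other than the origin, together with its partner. These four sites account for four vortices. The fifth vortex either joins one of them or is a site by itself, so it also lies on an axis. After renumbering, and exchanging $x$ and $y$ if necessary,
\[
P_1=(a_1,0),\qquad P_2=(a_2,0),\qquad P_n=(0,b_n)\quad(n=3,4,5),
\]
where $a_1,a_2$ are distinct and nonzero, and so are $b_3,b_4$.

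Rule IV gives $\Gamma_1a_1+\Gamma_2a_2=0$, so $\Gamma_{12}\ne0$. Applied to the columns $\{1\}$ and $\{2\}$, it gives $y_1,y_2\preceq\epsilon$, so $r_{12}^2\preceq1$. Thus the $y$-cluster
\[
J=\{n:y_n\preceq\epsilon\}
\]
is either $\{1,2\}$, which is case (a), or $\{1,2,5\}$, which is case (b). In case (b) we have $P_5=(0,0)$, so by symmetry $\Gamma_{34}\ne0$ and $r_{34}^2\preceq1$.

Apply Rule II with center $0$ to the $y$-cluster $J$ and to the $x$-cluster $\{3,4,5\}$:
\[
\Lambda\sum_{n\in J}\Gamma_nx_ny_n=\epsilon(L_J+o(1)),\qquad \overline\Lambda\sum_{n=3}^5\Gamma_nx_ny_n=\epsilon(L_{345}+o(1)).
\]
The two clusters cover all indices. They overlap only in case (b), and there $x_5y_5\prec\epsilon$. Comparing with \eqref{eq:global}, we obtain
\begin{equation}\label{eq:cross}
L=L_J+(\Lambda/\overline\Lambda)\,L_{345}.
\end{equation}

Let $\Lambda$ be real. In case (a), \eqref{eq:cross} reads $\Gamma_{12}\Gamma_{345}=0$, so $\Gamma_{345}=0$. In case (b) it reads $\Gamma_{12}\Gamma_{34}=0$, which is impossible.

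Let $\Lambda$ be nonreal. Then $L=0$, and $\Lambda/\overline\Lambda\neq1$ has modulus one. As $L_J$ and $L_{345}$ are real, either both vanish or $\Lambda/\overline\Lambda=-1$. Either way, $L_J=L_{345}$.

\subsection{The axis}

\emph{Suppose that all sites, if there are any, lie on one axis,} say $\{b=0\}$. There is at least one row with $b\ne0$. Every such row $J$ is neutral, so Rule IV gives
\begin{equation}\label{eq:smallmoment}
\sum_{n\in J}\Gamma_nx_n\prec\epsilon.
\end{equation}

We claim that one of these rows is a pair. If not, there is exactly one such row $J$, and $|J|\ge3$. Thus $b_n=b\ne0$ on $J$ and $b_n=0$ off $J$. Let $K$ be a class of the equivalence relation $x_{jn}\preceq\epsilon$ that meets $J$. It is a cluster with center $c=x_k$ for any $k\in K$. The right side of Rule I for $K$ tends to $0$, so $K\cap J$ is neutral. For $n\in K$ we have $y_n(x_n-c)=b_n(x_n-c)+o(\epsilon)$. Since $\Gamma_{K\cap J}=0$, Rule II becomes
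\[
\overline\Lambda\,b\sum_{n\in K\cap J}\Gamma_nx_n=\epsilon(L_K+o(1)).
\]
Summing over the classes that meet $J$ and using \eqref{eq:smallmoment}, we find $\sum_KL_K=0$.

However, each $L_K$ is negative. If $|K\setminus J|\le1$, then $L_K=L_{K\cap J}<0$, because $K\cap J$ is neutral. If $|K\setminus J|=2$, then $|J|=3$. A neutral triple has no proper neutral subset, so $K$ contains all five indices, and $L_K<0$ by \eqref{eq:onecolumn}. This contradiction proves the claim.

Number the pair $\{1,2\}$. Then $\Gamma_{12}=0$, and \eqref{eq:smallmoment} says that $x_{12}\prec\epsilon$. By Rule III, some proper subset $K\supset\{1,2\}$ has $L_K=0$. Since $L_{12k}=L_{12}\ne0$ for every $k\geq3$, the set $K$ has four elements. So $\Gamma_{12}=L_{1234}=0$ after renumbering. By \eqref{eq:four} we have $L\ne0$, so $\Lambda$ is real. This completes the proof of Proposition \ref{prop:diagrams}. \qed

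\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts 1 and 2 are Propositions \ref{prop:E} and \ref{prop:RT}. A dilation brings the parameter of any relative equilibrium to $\pm1$. So if finiteness fails in part 3 or part 4, there are infinitely many complex central configurations for one value of $\Lambda$, which is real in part 3 and nonreal in part 4. Lemma \ref{lem:exists} provides a singular point, and Proposition \ref{prop:diagrams} gives the stated constraints.
\end{proof}

For the remaining theorems we use the product of all squared distances, as Yu and Zhu do in the proof of \cite[Theorem 1.3]{YZ}.

\begin{proposition}\label{prop:product}
In the setting of Section \ref{sec:rules}, suppose that $L_J\ne0$ whenever $|J|\in\{3,4\}$. Then $L=0$, and every $r_{jk}^2$ has a pole on $X$.
\end{proposition}

\begin{proof}
Let $\Pi=\prod_{j<k}r_{jk}^2$, and consider any singular point. Rule III gives $x_{jk},y_{jk}\succeq\epsilon$ for $j\ne k$. Hence $r_{jk}^2\succeq\epsilon^{1-e}$, where $e$ is the number of coordinates in which $P_j$ and $P_k$ differ. The hypothesis excludes the axis diagram. In a rectangle or a cross, $e=2$ for the pairs $13$ and $24$, and $e=0$ for at most one pair. Therefore $\Pi\succeq\epsilon^{-1}$.

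So $\Pi$ has a pole at every singular point. By Lemma \ref{lem:exists} it is nonconstant, and it has a zero $q$, which cannot be singular. At $q$ we have $\epsilon\succeq1$, and some $r_{jk}^2\to0$. Then $x_{jk}y_{jk}\prec\epsilon\preceq\epsilon^2$, so we may assume that $x_{jk}\prec\epsilon$. The set $K$ of Rule III contains $j$ and $k$ and has $L_K=0$, so it contains all five indices. Thus $L=0$, and all differences $x_{lm}$ are $\prec\epsilon$. By \eqref{eq:scaled}, every $r_{lm}^2$ vanishes at $q$. As it is not identically zero, it also has a pole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
\emph{Part 1: relative equilibria.} Suppose that there are infinitely many. By Theorem \ref{thm:main}, one of the systems \eqref{eq:listRE} holds up to renumbering. The last of them defines a set of codimension $2$. Each of the others is one equation $f=0$. By Proposition \ref{prop:product}, we also have $L_J=0$ for some $J$ with $|J|\ge3$. The quadratic form $L_J$ has rank $|J|$, so it is irreducible, and it does not divide $f$. Hence $\{f=L_J=0\}$ has codimension at least $2$. There are finitely many such sets.

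\emph{Part 2: collapse configurations.} Let $\mathcal F$ be the finite set of quadratic forms, taken up to sign, that are obtained by renumbering from
\[
\Gamma_1\Gamma_3-\Gamma_2\Gamma_4,\quad \Gamma_1(\Gamma_3+\Gamma_5)-\Gamma_2\Gamma_4,\quad L_{12}-L_{345},\quad L_{125}-L_{345},\quad L_{345}.
\]
Suppose that there are infinitely many collapse configurations for some $\Lambda$, so that $L=0$. We first show that two different members of $\mathcal F$ vanish.

By Proposition \ref{prop:diagrams}, a singular point gives a vanishing member $f$ of one of the first four types. The form $f$ determines the list of bounded pairs in the table. Indeed, the four types have different numbers of monomials, and each list is preserved by every renumbering that preserves $\pm f$. If some triple has $L_J=0$, we already have a second member. Otherwise Proposition \ref{prop:product} applies, by \eqref{eq:four}. Take a pair $jk$ in the list of $f$, and a pole of $r_{jk}^2$. This pole is a singular point. The member of $\mathcal F$ that it gives does not have $jk$ in its list, so it differs from $f$.

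It remains to show that $\{L=f=g=0\}$ has codimension at least $2$ in $\{L=0\}$ for different $f,g\in\mathcal F$. We use the Klein--Nagata theorem \cite{Nagata}: the quotient of $\C[t_1,\dots,t_n]$ by a nondegenerate quadratic form is a unique factorization domain if $n\ge5$. It applies to the graded ring $R=\C[\Gamma_1,\dots,\Gamma_5]/(L)$. So it suffices to check that the members of $\mathcal F$ are irreducible and pairwise nonproportional in $R$.

If this fails, then for some $f\in\mathcal F$ and $t\in\C$, the form $f-tL$ is either a multiple of another member or a product of two linear forms. In the second case the factors involve disjoint sets of variables, because $f-tL$ contains no squares. Its monomials are then the edges of a complete bipartite graph. In both cases $f-tL$ has at most six monomials. But each nonzero coefficient occurs at most three times in $f$, so $f-tL$ has at least seven monomials if $t\ne0$. Hence $t=0$. Different members of $\mathcal F$ are not proportional as polynomials. The graph of each member is disconnected or contains a triangle, so it is not complete bipartite. Both cases are therefore impossible.
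\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
If there were infinitely many complex central configurations for some $\Lambda$, Proposition \ref{prop:product} would give $L=0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Here $\Gamma\ne0$, and $L_J>0$ whenever $|J|\ge2$. So there are no equilibria, rigidly translating configurations or collapse configurations. Theorem \ref{thm:L} with $\Lambda=\pm1$ shows that the relative equilibria are finite in number.
\end{proof}

\end{document}
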